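\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\begin{document}

\title{Symplectic isotopy of smoothings, by patching equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Catanese's theorem that two projective smoothings of
a normal surface are symplectomorphic if they lie, at each singular point, in
the same component of the local deformation space. This covers Single
Smoothing Singularities and $\Q$-Gorenstein smoothings of quotient
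singularities.

Instead of cutting out Milnor fibres and glueing them back, we patch the
defining equations with a partition of unity. One formula gives a family of
symplectic submanifolds of $\PP^N$, over a connected base, which contains both
smoothings. The proof works in every dimension.
\end{abstract}

\section{Introduction}

This note concerns the main theorem of \cite{C1}. Manetti \cite{Ma} had found
surfaces of general type which are diffeomorphic without being deformation
equivalent. He linked them through surfaces with quotient singularities, and
obtained the diffeomorphisms from Bonahon's results on lens spaces. Catanese
then showed that such degenerations preserve even the symplectic type, and
that the following singularities may be allowed too.

\begin{df}
A normal surface singularity $(X_0,p)$ is a \emph{Single Smoothing
Singularity} (SSS) if the locus $\Sigma$ of smooth fibres in the base
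$\mathrm{Def}(X_0,p)$ of its semiuniversal deformation is irreducible.
\end{df}

Let $\Delta\subset\C$ be the disc of radius $2$, and $FS$ the Fubini--Study
form. A \emph{projective smoothing} of $X_0\subset\PP^N$ is a flat family
$\X\subset\PP^N\times\Delta$ with central fibre $X_0$ and with $X_t$ smooth
for $t\ne0$.

\begin{teo}[Catanese, {\cite[Theorem 1.2]{C1}}]\label{main}
Let $\X,\X'$ be projective smoothings of projectively equivalent normal
surfaces $X_0,X_0'\subset\PP^N$. Assume that either
\begin{itemize}
\item[1)] the singularities of $X_0$ are SSS, or
\item[1$'$)] they are quotient singularities, and both smoothings are
$\Q$-Gorenstein.
\end{itemize}
Then
\begin{itemize}
\item[a)] $X_1$ is diffeomorphic to $X_1'$;
\item[b)] $(X_1,FS)$ is symplectomorphic to $(X_1',FS)$.
\end{itemize}
\end{teo}

Call two compact submanifolds of $\PP^N$ \emph{symplectically isotopic} if
they are the images of $j_0$ and $j_1$ for a smooth family of embeddings
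$j_u:M\to\PP^N$, $0\le u\le1$, with every $j_u^*FS$ nondegenerate. We prove
the theorem in the following form, which also contains
\cite[Remark 1.4]{C1}.

\begin{teo}\label{general}
Let $X_0\subset\PP^N$ be normal, of pure dimension, with isolated
singularities, and let $\X,\X'$ be projective smoothings of $X_0$. Assume
that
\begin{itemize}
\item[$(*)$] for each singular point $p$, the germs of $\X$ and $\X'$ at
$(p,0)$ are both induced from one deformation $\Y_p\to D_p$ of $(X_0,p)$,
whose base $D_p$ is an irreducible germ.
\end{itemize}
Then $X_1$ and $X_1'$ are symplectically isotopic in $\PP^N$.
\end{teo}

To apply this in case 1$'$) we recall the classification of Koll\'ar and
Shepherd-Barron (\cite[\S3]{KSB}, see also \cite[\S1]{Ma}). A quotient surface
singularity with a $\Q$-Gorenstein smoothing is either a rational double
point, and then $\mathrm{Def}(X_0,p)$ is smooth, or is cyclic of type
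$\frac1{dn^2}(1,dna-1)$ with $(a,n)=1$. In the second case the
$\Q$-Gorenstein smoothings are exactly the smoothings induced from
\begin{equation}\label{T}
\Big\{uv-y^{dn}=\sum_{k=0}^{d-1}s_ky^{kn}\Big\}\Big/\mu_n\longrightarrow\C^d,
\end{equation}
where $\mu_n$ acts on $(u,v,y)$ with weights $(1,-1,a)$.

We know of two earlier proofs of Theorem \ref{main}. Both obtain a) by
trivializing the family of links and extending this trivialization, through
repeated use of a relative Ehresmann theorem, over collars, exteriors and
Milnor fibres. For b), the proof in \cite{C1} uses generic projections and the
work of Auroux and Katzarkov on branched covers of $\PP^2$. The later and more
elementary proof in \cite{C2} is the closest to ours. It embeds the glued
manifolds by a relative Whitney theorem, and then arranges that the necks
joining the Milnor fibres to the exterior have nearly complex tangent spaces.

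We keep Catanese's strategy: move in the complement of the discriminant,
through submanifolds which are symplectic but not complex, and conclude by
Moser's theorem. The isotopy, and the validity in higher dimension, can also
be found in \cite{C2}. What is new is the construction of the intermediate
submanifolds, which are given all at once by equation (\ref{G}) below. Being
zero sets, they are embedded from the start. Links, collars and Milnor fibres
play no role, there are no trivializations to match and no necks to estimate,
and a) needs no separate argument. Apart from standard facts on which the
earlier proofs also rest, we use only partitions of unity, a tubular
neighbourhood and the implicit function theorem.

Two devices in the construction are familiar from elsewhere. Symplectic
submanifolds defined by cut-off holomorphic sections appear in Donaldson's
work \cite{Do}. Projecting an equation onto the image of its linearization is
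the first step of the Lyapunov--Schmidt (or Kuranishi) reduction.

Section 2 is not needed for the proof, which occupies Section 3. In Section 4
we deduce an extension, due to \cite{C2}, in which the central fibre moves.

\section{A digression and an example.}

Suppose that $X_0$ is a hypersurface $f=0$, and that the two smoothings have
equations $f+b(z,t)=0$ and $f+b'(z,t')=0$, with $b(z,0)=b'(z,0)=0$. Then both
belong to the family
\[ f(z)+b(z,t)+b'(z,t')=0 , \]
and the theorem follows at once. In general there are more equations than the
codimension, and this sum is overdetermined. Near the smooth points of $X_0$
we shall cure this by discarding the redundant equations, which can be done in
a $C^\infty$ way. Near the singular points we shall use instead the equations
provided by $(*)$.

\begin{oss}
The restriction to quotient singularities in 1$'$) is made in the abstract of
\cite{C1}, but is not repeated there in the statement of the theorem. A
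classical example (cf.\ \cite{Pi}) shows that it is necessary. An elliptic
normal curve $C\subset\PP^7$ is the section by $z_8=0$ of anticanonical models
in $\PP^8$ of both $\PP^1\times\PP^1$ and $\mathbb F_1$. These surfaces are
arithmetically Cohen--Macaulay, so replacing $z_8$ by $tz_8$ in their
equations gives two projective smoothings of the cone over $C$. The cone is
normal and Gorenstein, hence both total spaces are Gorenstein. But the
intersection form of $\PP^1\times\PP^1$ is even, and that of $\mathbb F_1$ is
odd.
\end{oss}

\section{Proof of the Theorems}

Let $X_0$ be as in Theorem \ref{general}, let $c$ be its codimension and
$X_0^{\reg}$ its smooth locus. The letter $p$ always denotes a singular point
of $X_0$. Bases of deformations are reduced analytic germs
$(T,0)\subset(\C^m,0)$, and we shrink their representatives freely. We recall
four standard facts.

\begin{itemize}
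\item[(A)] A deformation over $T$ of a germ $(X_0,q)\subset(\C^N,0)$ embeds in
$\C^N\times T$, extending the given embedding. Any generators of the ideal of
$(X_0,q)$ extend to elements of the ideal of the total space. By flatness and
Nakayama's lemma, any such extensions generate that ideal
\cite[Ch.~II, \S1]{GLS}.

\item[(B)] In a deformation of an isolated singularity, the singular points of
the fibres form an analytic germ which is finite over $T$. Its image, the
\emph{discriminant}, is therefore analytic. As a germ of a set, it is
compatible with base change.

\item[(C)] If $T$ is irreducible and $Z\subset T$ is analytic, then $T$ has
arbitrarily small representatives in which any two points of $T\setminus Z$
are joined by a $C^\infty$ path in $T\setminus Z$. (Let $Z\neq T$. By the
local parametrization theorem we can take $T^{\reg}\setminus Z$ to be a dense
connected manifold. The other points of $T\setminus Z$ are joined to it by the
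curve selection lemma.)

\item[(D)] A proper submersion onto $[0,1]$ is a trivial bundle (Ehresmann
\cite{Eh}). On a closed manifold, the members of a smooth path of cohomologous
symplectic forms are all isomorphic (Moser \cite{Mo}). In particular,
symplectically isotopic submanifolds are symplectomorphic.
\end{itemize}

Say that a subset $\W\subset\PP^N\times T$ is \emph{regular} at
$(q,\tau)\in\W$ if near this point it is the zero set of a $C^\infty$ map $H$
to $\C^c$ such that $H(\cdot,\tau)$ is a submersion at $q$. Here $C^\infty$
means that $H$ extends smoothly to an open subset of $\PP^N\times\C^m$.
Regularity is an open condition and is preserved by $C^\infty$ base change. At
regular points the fibres $W_\tau$ are manifolds, whose tangent spaces
$\ker d_zH$ vary continuously. By (A), a flat deformation is regular wherever
its fibre is smooth.

\begin{lem}\label{nested}
If $\mathcal A\subset\mathcal B$ are both regular at a point of $\mathcal A$,
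they coincide near that point.
\end{lem}

\begin{proof}
The two fibres through the point are nested manifolds of the same dimension,
so they have the same tangent space. The implicit function theorem then
presents both sets as graphs $y=w(x,\tau)$, in the same coordinates $z=(x,y)$
and over the same domain. Two such graphs are equal if one contains the other.
\end{proof}

\begin{df}
A \emph{soft deformation} of $X_0$ over $T$ is a closed subset
$\W\subset\PP^N\times T$ with $W_0=X_0$, which is regular along
$X_0^{\reg}\times\{0\}$, and whose germ at each $(p,0)$ is a flat holomorphic
deformation of $(X_0,p)$. Its \emph{discriminant} is the union of the
discriminants of these germs.
\end{df}

A flat projective family is a soft deformation. Since $\W$ is closed and
$\PP^N$ is compact,
\begin{equation}\label{proper}
\text{any neighbourhood of $X_0\times\{0\}$ contains $\W$ once $T$ is shrunk.}
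\end{equation}

\begin{lem}\label{isotopy}
Let $\W$ be a soft deformation over an irreducible germ $T$, with discriminant
$Z$. Then the fibres $W_\tau$, for small $\tau\notin Z$, are symplectic
submanifolds of $\PP^N$, and any two of them are symplectically isotopic.
\end{lem}

\begin{proof}
Consider the open set of points of $\W$ at which $\W$ is regular and $FS$ is
nondegenerate on the fibre. Complex submanifolds are symplectic, so this set
contains $X_0^{\reg}\times\{0\}$, and also all points near $(p,0)$ which do
not lie over $Z$. By (\ref{proper}) we may assume that it contains every point
over $T\setminus Z$. Join two points of $T\setminus Z$ by a path as in (C).
The pull-back of $\W$ is a compact submanifold of $\PP^N\times[0,1]$,
submersive over $[0,1]$, with symplectic fibres. A trivialization of it is the
required isotopy.
\end{proof}

It remains to put both smoothings into one soft deformation.

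\begin{prop}\label{patch}
Let $\X,\X'$ be soft deformations of $X_0$ over $(\C,0)$, whose germs at each
$(p,0)$ are induced from a deformation $\Y_p\to D_p$ by maps $F_p,F_p'$. Put
$F=(F_p)_p$, $F'=(F'_p)_p$ and
\[
T=\prod_pD_p\times(\C^2,0),\qquad
\alpha(t)=(F(t),t,0),\qquad \alpha'(t)=(F'(t),0,t).
\]
There is a soft deformation $\W$ of $X_0$ over $T$ such that
$W_{\alpha(t)}=X_t$ and $W_{\alpha'(t)}=X'_t$ for all small $t$. Its germ at
$(p,0)$ is isomorphic to the pull-back of $\Y_p$ under the projection
$T\to D_p$.
\end{prop}

\begin{proof}
Write $\tau=(s,t,t')$, $s=(s_p)_p$, for the points of $T$. Choose forms of a
common degree $e$ which generate the ideal sheaf of $X_0$, and view them as
one section $f$ of $E=\mathcal O_{\PP^N}(e)^{\oplus k}$.

\smallskip
{\bf i) Global equations.} Near each point of $\PP^N\times\{0\}$, the section
$f$ has a $C^\infty$ extension which vanishes on $\X$. Off $X_0$ take $f$
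itself, and at a singular point use (A). At a smooth point write $\X$ as a
graph $y=w(x,t)$ with $w(x,0)=0$, trivialize $E$, and take $f(x,y-w(x,t))$.
Patching by a finite partition of unity on $\PP^N$, we get for small $t$ a
$C^\infty$ section $f(z)+b(z,t)$ of $E$ which vanishes on $\X$, with
$b(z,0)=0$. In the same way we get $f+b'$ for $\X'$.

\smallskip
{\bf ii) Equations near $p$.} Use affine coordinates $z$ centred at $p$ and
trivialize $E$ holomorphically. By (A), $\Y_p$ is given by holomorphic
equations $g_p(z,s_p)=0$ with $g_p(z,0)=f(z)$. The morphism from the germ of
$\X$ to $\Y_p$ is the identity on $X_0$. So it has the form
\[ (z,t)\longmapsto\big(z+t\,a_p(z,t),\,F_p(t)\big), \]
with $a_p$ holomorphic near $0\in\C^N\times\C$. Define $a_p'$ likewise, and
set
\[ h_p(z,\tau)=g_p\big(z+t\,a_p(z,t)+t'a'_p(z,t'),\ s_p\big). \]
The substitution $(z,\tau)\mapsto(z+ta_p+t'a_p',\tau)$ is the identity for
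$\tau=0$, hence is invertible near $(p,0)$. Thus $\{h_p=0\}$ is isomorphic to
the pull-back of $\Y_p$ to $T$; in particular it is flat over $T$. The
components of $h_p(z,\alpha(t))$ lie in the ideal of $\X$ and extend those of
$f$, so by (A) they define $\X$ near $(p,0)$. Similarly $h_p(z,\alpha'(t))$
defines $\X'$. Fix disjoint neighbourhoods $U_p$ of the points $p$ over which
all this holds, for $T$ small.

\smallskip
{\bf iii) Patching.} Take open balls $B_p\ni p$ with
$\overline B_p\subset U_p$, and $C^\infty$ functions $\chi_p$ with compact
support in $U_p$ which equal $1$ near $\overline B_p$. Put $B=\bigcup B_p$ and
\begin{equation}\label{G}
G(z,\tau)=\sum_p\chi_p(z)\,h_p(z,\tau)
+\Big(1-\sum_p\chi_p(z)\Big)\big(f(z)+b(z,t)+b'(z,t')\big).
\end{equation}
Then $G(\cdot,0)=f$. Moreover $G(\cdot,\alpha(t))$ vanishes on $X_t$ and
$G(\cdot,\alpha'(t))$ vanishes on $X'_t$, because each summand does.

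\smallskip
{\bf iv) Discarding the redundant equations.} Along $X_0^{\reg}$ the
derivative $df:T\PP^N\to E$ has constant rank $c$. Extend its image to a
$C^\infty$ complex subbundle $L\subset E$ over a tubular neighbourhood
$\Omega$ of $X_0^{\reg}$, and let $Q:E|_\Omega\to L$ be the orthogonal
projection for a Hermitian metric. The section $Qf$ of $L$ vanishes
transversally along $X_0^{\reg}$. After shrinking $\Omega$, it has no other
zeros. Choose a compact neighbourhood $K\subset B\cup\Omega$ of $X_0$ and
define
\[
\W=\{(z,\tau):z\in K,\ G=0\}\ \cup\ \{(z,\tau):z\in K\setminus B,\ QG=0\}.
\]

This set is closed, $W_0=X_0$, and $\W=\{h_p=0\}$ near $(p,0)$. Let
$q\in X_0^{\reg}$. By the transversality of $Qf$, the set $\{QG=0\}$ is
regular at $(q,0)$. If $q\notin\overline B$, this set is $\W$ near $(q,0)$. If
$q\in\overline B_p$, then near $(q,0)$ we have $G=h_p$, whence
\[ \{h_p=0\}\ \subset\ \W\ \subset\ \{QG=0\}. \]
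The set on the left is regular at $(q,0)$ by flatness, so all three coincide
there by Lemma \ref{nested}. Therefore $\W$ is a soft deformation.

Finally, by iii), the pull-back $\alpha^*\W$ contains $\X$ near
$X_0\times\{0\}$. The two agree near the points $(p,0)$ by ii), and near the
other points of $X_0\times\{0\}$ by Lemma \ref{nested}. Applying
(\ref{proper}) to both, we get $W_{\alpha(t)}=X_t$ for small $t$. The same
argument gives $W_{\alpha'(t)}=X'_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\W$ from Proposition \ref{patch}. Its base is a product of irreducible
germs, so it is irreducible. Since $F_p$ and $F_p'$ induce smoothings,
$\alpha(\epsilon)$ and $\alpha'(\epsilon)$ lie outside the discriminant for
small $\epsilon>0$. By Lemma \ref{isotopy}, $X_\epsilon$ and $X'_\epsilon$ are
symplectically isotopic. Trivializing $\X$ and $\X'$ over $[\epsilon,1]$ gives
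symplectic isotopies from these to $X_1$ and $X_1'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $PGL(N+1,\C)$ is connected, a projectivity moves a complex submanifold by a
symplectic isotopy. So we may assume $X_0=X_0'$, and we check $(*)$.

In case 1), the classifying maps of both smoothings send a punctured disc into
$\Sigma$. We take the semiuniversal deformation, restricted to the irreducible
component $D_p=\overline\Sigma$. In case 1$'$) we take the semiuniversal
deformation if $p$ is a rational double point, and the family (\ref{T})
otherwise; both have a smooth base.

By Theorem \ref{general}, $X_1$ and $X_1'$ are symplectically isotopic. This
gives a), and b) follows from (D).
\end{proof}

\section{Application to equisingular families.}

Manetti's surfaces do not degenerate to the same singular surface, but to two
members of an equisingular family. For this reason Theorem \ref{main} was
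extended in \cite[Theorem 1.1]{C2}. Proposition \ref{patch} also gives this
extension, where we take \emph{equisingular} to mean that the germ of the
family at each point is a trivial deformation.

\begin{teo}[Catanese]
Let $\mathcal V\subset\PP^N\times\Delta$ be an equisingular family of normal
surfaces $V_u$, and let $\X,\X'$ be projective smoothings of $V_0$ and $V_1$
which satisfy 1) or 1$'$). Then $X_1$ and $X_1'$ are symplectically isotopic.
\end{teo}

\begin{proof}
All the $V_u$ have the same singularities up to isomorphism. Call a soft
deformation of $V_u$ over $(\C,0)$ \emph{admissible} if its germs at the
singular points are smoothings, and are $\Q$-Gorenstein in case 1$'$). Any two
admissible deformations satisfy $(*)$, with $\Y_p\to D_p$ as in the proof of
Theorem \ref{main}. By Proposition \ref{patch} and Lemma \ref{isotopy}, their
fibres over small $t\neq0$ all lie in one symplectic isotopy class
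$\sigma(u)$. We have $X_1\in\sigma(0)$ and $X_1'\in\sigma(1)$. So it suffices
to show that $\sigma$ is defined and constant near each $u\in\Delta$.

Apply Proposition \ref{patch} to two copies of the family $(V_{u+v})_v$, whose
germs are induced from the $\Y_p$ by constant maps. We get a soft deformation
$\W$ of $V_u$, over an irreducible base, with $W_{(0,v,0)}=V_{u+v}$. Choose
holomorphic arcs $\gamma_p:(\C,0)\to D_p$ which induce smoothings, and put
$\gamma=(\gamma_p)_p$. For small fixed $v$, consider the family
\[ t\longmapsto W_{(\gamma(t),v,0)} . \]
Near each singular point $p$ of $V_u$ it is isomorphic to $\gamma_p^*\Y_p$,
and elsewhere it is regular, by (\ref{proper}). Hence it is an admissible
deformation of $V_{u+v}$. By Lemma \ref{isotopy} applied to $\W$, the
symplectic isotopy class of its fibres over small $t\ne0$ does not depend
on $v$.
\end{proof}

\end{document}
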